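\documentclass{amsart}

\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Cati}{\mathcal{C}\mathrm{at}_\infty}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xra}{\xrightarrow}
\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LFib}{LFib}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\srep}{srep}
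\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{A short proof of the Bousfield--Kan colimit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mazel-Gee's Bousfield--Kan formula for colimits in $\infty$-categories. The nerve embeds the space-valued functors on an $\infty$-category into those on its $\infty$-category of simplices, and by the Yoneda lemma this embedding is restriction along a functor. This one observation both constructs the simplicial replacement of a diagram and shows that it has the same cocones as the diagram itself.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Outline}

Let $\D \xra{F} \CC$ be a functor from a small $\infty$-category to a cocomplete one. Its \emph{simplicial replacement} is a simplicial object of $\CC$ with
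\[ \srep(F)_n \simeq \colim_{\sigma \in \hom([n],\D)} F(\sigma(0)) , \]
and the \bit{Bousfield--Kan formula} is a canonical equivalence
\[ \colim_\D F \simeq |\srep(F)_\bullet| . \]
This is \cite[Theorem 5.8]{MG}, the first of the results announced in that paper and the only one that we treat. The simplicial replacement is defined by means of a \emph{first vertex functor} $\Simp(\D) \xra{v} \D$ out of the $\infty$-category of simplices of $\D$. So there are two tasks: to construct $v$ coherently, and to show that restricting along it does not change colimits. We do both at once, by constructing the restriction functor $v^*$ before $v$.

\begin{itemize}

\item In \S\ref{sec background}, we state the four foundational facts that we use.

\item In \S\ref{sec v}, we write down a composite of fully faithful functors
\[ \Fun(\D,\Sp) \to \Fun(\Simp(\D),\Sp) \]
and recognize it, by the Yoneda lemma, as restriction along a functor $v$.

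\item In \S\ref{sec BK}, we deduce the formula: cocones are natural transformations, so a fully faithful restriction functor does not change them. We then check that our simplicial replacement is the one in \cite{MG}. The earlier proofs run as follows.
\begin{itemize}

\item The classical formula, for ordinary indexing categories, is due to Bousfield--Kan \cite[Chapter XII]{BK}. Ramzi \cite{Ramzi} gives an $\infty$-categorical account of that case.

\item Mazel-Gee builds $v$ by hand as a map of nerves. He then reduces to the case where $F$ is the Yoneda embedding, and computes both sides to be the terminal presheaf. This uses Thomason's homotopy colimit theorem, an identification of the simplicial replacement with nerves of undercategories, and the comparison of geometric realization with groupoid completion.

\item Shah \cite[\S 12]{Shah} proves that the first vertex map is final by an argument with simplicial sets, which reduces to the finite ones.

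\item Haugseng \cite[\S 2]{Hau}, whose proof is the closest to ours, writes $\D$ as the colimit of its simplices and computes this colimit as a localization of an $\infty$-category of \emph{pointed} simplices. He lifts a triple of adjoint functors to remove the base points, concludes that $v$ is a localization, and finally shows that localizations are final.

\end{itemize}
The proofs of Mazel-Gee and Haugseng already rest on the foundations in \S\ref{sec background}, including the full faithfulness of the nerve. Ours omits all of the further steps just listed. It involves no simplicial combinatorics, no localization, no appeal to Quillen's Theorem~A, and no computation of a homotopy type.

\end{itemize}

\subsection{Conventions}

We work invariantly, so that pullbacks, fibers and images are all understood in the $\infty$-categorical sense. We write $\Sp \subset \Cati$ for the $\infty$-categories of spaces and of $\infty$-categories, in a universe large enough to contain both $\D$ and $\CC$. The word ``cocomplete'' refers to any smaller universe containing $\D$. We put $s\Sp = \Fun(\bD^{op},\Sp)$, write $|{-}|$ for a colimit over $\bD^{op}$, and write $u^*$ for precomposition with a functor $u$.

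A fully faithful functor $\A \to \B$ induces fully faithful functors on overcategories. It also induces a fully faithful functor $\Fun(\E,\A) \to \Fun(\E,\B)$, whose image consists of the functors that land objectwise in the image of $\A$. We use these properties without comment.

\subsection{Acknowledgments}

Several ingredients below are due to others. The full faithfulness of $v^*$ is known, as a consequence of the theorem that $v$ is a localization \cite[Proposition 2.12]{Hau}; for simplicial sets that theorem goes back to Joyal (see \cite[Theorem 1.3]{Ste}). The idea of viewing left fibrations as diagrams on a category of simplices appears in Stevenson's work \cite{Ste}. The pullback square behind Proposition~\ref{prop comparison} is, up to duality, Hackney--Kock's \cite[Lemma 4.4]{HK}, and its corepresentable case is implicit in Mazel-Gee's proof. Lemma~\ref{lem recognition} is folklore. What is new, to our knowledge, is to obtain $v$ \emph{from} the fully faithful functor, so that neither its coherence nor its finality needs a separate argument.

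\section{Nerves and left fibrations}\label{sec background}

This section lists the standard results that we quote: two embeddings in \S\ref{subsec embeddings}, and two facts about left fibrations in \S\ref{subsec lfib}.

\subsection{Two embeddings}\label{subsec embeddings}

\begin{fact}[The Yoneda lemma {\cite[Theorem 5.8.13]{Cis}}]\label{fact yoneda}
For a locally small $\infty$-category $\A$, the functor $\A \to \Fun(\A^{op},\Sp)$ given by $a \mapsto \hom_\A(-,a)$ is fully faithful, and $\hom(\hom_\A(-,a),X) \simeq X(a)$ naturally in $a$ and $X$.
\end{fact}

\begin{fact}[{\cite[\S 4]{JT}}; see also \cite{HS}]\label{fact nerve}
The \bit{nerve} $\Cati \xra{\N} s\Sp$, given by $\N(\D)_n = \hom_{\Cati}([n],\D)$, is fully faithful.
\end{fact}

\begin{notn}
We write $\eps_n$ for evaluation at $0 \in [n]$, that is, for the composite
\[ \N(\D)_n \to \N(\D)_0 \simeq \D^{\simeq} \to \D . \]
It is natural in $\D$.
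\end{notn}

\subsection{Left fibrations}\label{subsec lfib}

A functor $\E \to \B$ is a \bit{left fibration} precisely when lifting a simplex is the same as lifting its first vertex, that is, when the square
\begin{equation}\label{eq lfib}
\begin{tikzcd}
\N(\E)_n \arrow{r}{\eps_n} \arrow{d} & \E \arrow{d} \\
\N(\B)_n \arrow{r}[swap]{\eps_n} & \B
\end{tikzcd}
\end{equation}
is a pullback for every $n \geq 0$ (see \cite[\S 2.1]{HTT} and \cite{Boa}). The left fibrations span a full subcategory $\LFib(\B) \subset (\Cati)_{/\B}$. By the pasting law for pullbacks, a functor to a left fibration $\E \in \LFib(\B)$ is itself a left fibration if and only if its composite down to $\B$ is one. Thus
\begin{equation}\label{eq slice}
\LFib(\B)_{/\E} \simeq \LFib(\E) .
\end{equation}

\begin{fact}[{\cite[Theorem 2.2.1.2]{HTT}, \cite[Appendix A]{GHN}}]\label{fact gr}
The \bit{Grothendieck construction} is an equivalence $\Fun(\B,\Sp) \xra{\Gr} \LFib(\B)$. For any functor $\A \xra{u} \B$ we have $\Gr(u^*X) \simeq \A \times_\B \Gr(X)$ over $\A$, naturally in $X$.
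\end{fact}

We say that $X$ \emph{classifies} $\Gr(X) \to \B$.

\begin{fact}[{\cite[Proposition 4.2.2.7 and \S 4.3, especially Proposition 4.3.3.10]{HTT}}]\label{fact kan}
Let $\E \xra{p} \B$ be a left fibration, and let $\E \xra{H} \CC$ be a functor whose restriction to each fiber has a colimit. Then there is an essentially unique functor $\B \xra{p_!H} \CC$ equipped with a natural transformation $H \to p^*p_!H$ that restricts to a colimit cocone on each fiber. It is a left Kan extension: the induced map
\[ \hom(p_!H,Y) \to \hom(H,p^*Y) \]
is an equivalence for every $Y \in \Fun(\B,\CC)$.
\end{fact}

\section{The first vertex functor}\label{sec v}

In this section we obtain $v$ together with the one property of it that matters. In \S\ref{subsec recognition} we explain how to recognize a restriction functor, and in \S\ref{subsec Phi} we apply this to the nerve.

\subsection{Recognizing restriction functors}\label{subsec recognition}

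For $d \in \D$, let $\Fun(\D,\Sp) \xra{\ev_d} \Sp$ denote evaluation at $d$.

\begin{lem}\label{lem recognition}
For any $\D,\E \in \Cati$, the functor
\[ \Fun(\E,\D) \to \Fun\big(\Fun(\D,\Sp),\Fun(\E,\Sp)\big), \qquad u \mapsto u^* \]
is fully faithful. Its image consists of those $\Phi$ such that for each $e \in \E$ there is some $d \in \D$ with $\ev_e \circ \Phi \simeq \ev_d$.
\end{lem}

\begin{proof}
After exchanging variables in the target, this functor is postcomposition with
\[ \D \to \Fun(\Fun(\D,\Sp),\Sp), \qquad d \mapsto \ev_d . \]
By Fact~\ref{fact yoneda} we have $\ev_d \simeq \hom(\hom_\D(d,-),-)$ naturally in $d$. So the latter functor is a composite of two Yoneda embeddings, and is fully faithful.
\end{proof}

\subsection{The nerve as a restriction functor}\label{subsec Phi}

\begin{notn}
We write $\Simp(\D) \xra{p} \bD^{op}$ for the left fibration classified by $\N(\D)$, and $\N(\D)_n \xra{i_n} \Simp(\D)$ for the inclusion of its fiber over $[n]$. The objects of $\Simp(\D)$ are the simplices $[n] \xra{\sigma} \D$, and each $[m] \xra{\theta} [n]$ gives a morphism $\sigma \to \sigma\theta$.
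\end{notn}

\begin{constr}\label{constr Phi}
Let $\Phi$ be the composite
\[ \Fun(\D,\Sp) \xra{\Gr} (\Cati)_{/\D} \xra{\N} s\Sp_{/\N(\D)} \simeq \LFib(\Simp(\D)) \simeq \Fun(\Simp(\D),\Sp) , \]
where the two equivalences come from Fact~\ref{fact gr} and \eqref{eq slice}. Explicitly, $\Phi(X)$ classifies the left fibration $\Simp(\Gr(X)) \to \Simp(\D)$. The two arrows are fully faithful by Facts~\ref{fact gr} and~\ref{fact nerve}, so \emph{$\Phi$ is fully faithful}.
\end{constr}

We call the functor produced by the next result the \bit{first vertex functor}.

\begin{prop}\label{prop v}
There is an essentially unique functor $\Simp(\D) \xra{v} \D$ equipped with an equivalence $v^* \simeq \Phi$. It has the following properties.
\begin{enumerate}
\item\label{item fibers} For every $n \geq 0$ we have $v \circ i_n \simeq \eps_n$.
\item\label{item ff} For every $\infty$-category $\CC$, the functor $\Fun(\D,\CC) \xra{v^*} \Fun(\Simp(\D),\CC)$ is fully faithful.
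\end{enumerate}
\end{prop}

\begin{proof}
The pullback of $\Simp(\Gr(X)) \to \Simp(\D)$ along $i_n$ is the induced map $\N(\Gr(X))_n \to \N(\D)_n$ on fibers over $[n]$. By \eqref{eq lfib}, this is also the pullback of $\Gr(X) \to \D$ along $\eps_n$. Both pullback squares are natural in $X$, so Fact~\ref{fact gr} gives
\[ i_n^* \circ \Phi \simeq \eps_n^* . \]
Every object $\sigma \in \Simp(\D)$ lies in some fiber, so in particular $\ev_\sigma \circ \Phi \simeq \ev_{\sigma(0)}$. Lemma~\ref{lem recognition} now gives the existence and uniqueness of $v$. Since $(v \circ i_n)^* \simeq \eps_n^*$, it also gives (\ref{item fibers}).

For (\ref{item ff}), the Yoneda embedding of $\CC$ induces a commutative square
\[ \begin{tikzcd}
\Fun(\D,\CC) \arrow[hook]{r} \arrow{d}[swap]{v^*} & \Fun(\CC^{op},\Fun(\D,\Sp)) \arrow{d}{\Phi \circ -} \\
\Fun(\Simp(\D),\CC) \arrow[hook]{r} & \Fun(\CC^{op},\Fun(\Simp(\D),\Sp)) .
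\end{tikzcd} \]
The horizontal functors and the right one are fully faithful, hence so is the left one.
\end{proof}

\begin{rem}
The space $\Phi(X)(\sigma)$ is the space of lifts of $\sigma$ to $\Gr(X)$, and a morphism $\sigma \to \sigma\theta$ acts by restricting lifts along $\theta$. Reading off first vertices, one sees that $v$ sends this morphism to the edge $\sigma(0) \to \sigma(\theta(0))$ of $\sigma$, as expected. We will not need this description.
\end{rem}

\section{The Bousfield--Kan formula}\label{sec BK}

We prove the formula in \S\ref{subsec formula}, and match it with its original formulation in \S\ref{subsec comparison}.

\subsection{The formula}\label{subsec formula}

\begin{defn}\label{defn srep}
Let $\D \xra{F} \CC$ be a functor such that every $F \circ \eps_n$ has a colimit; this is automatic if $\CC$ is cocomplete. The \bit{simplicial replacement} of $F$ is
\[ \srep(F)_\bullet = p_!(v^*F) \in \Fun(\bD^{op},\CC) . \]
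By Fact~\ref{fact kan} and Proposition~\ref{prop v}(\ref{item fibers}), it exists and satisfies
\[ \srep(F)_n \simeq \colim\left( \N(\D)_n \xra{\eps_n} \D \xra{F} \CC \right) . \]
\end{defn}

\begin{thm}\label{thm BK}
Let $\D \xra{F} \CC$ be any functor to a cocomplete $\infty$-category. Then there is a canonical equivalence
\[ \colim_\D F \simeq |\srep(F)_\bullet| , \]
natural in $F$. More generally, for any $F$ as in Definition~\ref{defn srep}, if either side exists then so does the other, and they are canonically equivalent.
\end{thm}

\begin{proof}
Both $v^*$ and $p^*$ preserve constant diagrams. So Proposition~\ref{prop v}(\ref{item ff}) and Fact~\ref{fact kan} give equivalences
\[ \hom(F,\const(c)) \xra{\ \sim\ } \hom(v^*F,\const(c)) \xleftarrow{\ \sim\ } \hom(\srep(F)_\bullet,\const(c)) , \]
natural in $c \in \CC$ and in $F$. A colimit of $F$ is an object corepresenting the first term, and a geometric realization of $\srep(F)_\bullet$ is an object corepresenting the last.
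\end{proof}

\begin{rem}
Applied to $F^{op}$, the theorem expresses $\lim_\D F$ as the totalization of a cosimplicial object with terms $\lim_{\sigma \in \N(\D)_n} F(\sigma(n))$, whenever $\CC$ is complete.
\end{rem}

\subsection{Comparison with the original simplicial replacement}\label{subsec comparison}

In \cite[Construction 5.4 and Definition 5.6]{MG}, the simplicial replacement is defined to be the fiberwise colimit $p_!(w_\D^*F)$, for certain explicit functors $\Simp(\D) \xra{w_\D} \D$. These are defined naturally in $\D$, and on the space of objects $\coprod_n \N(\D)_n$ they are defined to be the maps $\eps_n$. The following result therefore identifies that simplicial object with ours, including all of its coherence data.

\begin{prop}\label{prop comparison}
Suppose that $\Simp(\D) \xra{w_\D} \D$ is natural in $\D \in \Cati$, and that $w_\D \circ i_n \simeq \eps_n$ naturally in $\D$ for each $n$. Then $w_\D \simeq v$.
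\end{prop}

\begin{proof}
For $X \in \Fun(\D,\Sp)$, the naturality square of $w$ at $\Gr(X) \to \D$ gives a map
\[ \Simp(\Gr(X)) \to \Simp(\D) \times_\D \Gr(X) \]
of left fibrations over $\Simp(\D)$, that is, a map $\Phi(X) \to w_\D^*X$. It is natural in $X$. Its restriction to each $\N(\D)_n$ is an equivalence because \eqref{eq lfib} is a pullback. Hence $w_\D^* \simeq \Phi$, and the uniqueness in Proposition~\ref{prop v} applies.
\end{proof}

\begin{rem}
The two canonical equivalences agree as well. Ours is the map $|\srep(F)_\bullet| \simeq \colim(v^*F) \to \colim_\D F$ induced by $v$, so it is preserved by cocontinuous functors. The one in \cite{MG} is obtained by applying a cocontinuous functor to the case of the Yoneda embedding. In that case $\colim_\D F$ is terminal, so there is only one map to choose.
\end{rem}

\end{document}
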